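\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}_2(\Omega)}
\newcommand{\Gi}{\Gamma^{\infty}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Continuity for diffusion over ramified domains]{A short proof of solvability and global continuity for diffusion over ramified domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subseteq\R^2$ be the ramified domain of Achdou and Tchou, with any ratio $\tau\in[1/2,\tau^{\ast}]$. Silva-P\'erez and V\'elez-Santiago studied a diffusion equation on $\Omega$ with measurable coefficients, a Robin condition on the fractal part $\Gi$ of the boundary, and a Dirichlet condition on the rest. We give a short proof of their main theorem on unique solvability and global continuity. We first show that the energy space of the problem is $H^1_0(\Omega)$. One hole-filling estimate, applied at the scale $\sqrt t$, and Duhamel's formula then replace the elliptic and parabolic De Giorgi iterations. The original statement needs one correction: continuity at the points of $\{0\}\times\partial\Omega$ requires the initial datum to satisfy the Dirichlet condition. We prove that this condition is necessary and sufficient, and that all the other assertions hold without it.
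\end{abstract}
\maketitle

\section{Introduction and statements of main results}\label{sec1}

\subsection{Domain with ramified fractal boundary}

Achdou and Tchou \cite{AT07,AT08} model the bronchial tree by a bounded plane domain $\Omega$ made of infinitely many hexagons. Each hexagon carries two copies of itself, reduced by a factor $\tau\in[1/2,\tau^{\ast}]$, where $\tau^{\ast}\simeq0.593465$. The branches accumulate on a self-similar subset $\Gi$ of $\Gamma:=\partial\Omega$, whose self-similar measure we denote by $\mu$. When $\tau=\tau^{\ast}$, different branches touch at their tips and $\Omega$ is not an $H^1$-extension domain. Our argument is the same for all values of $\tau$.

\subsection{The diffusion equation}

Silva-P\'erez and V\'elez-Santiago \cite{SV} consider the problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
u_t-\dv(a\nabla u)+\B u=f&\text{in }(0,T)\times\Omega,\\
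a\nabla u\cdot\nu+\beta u=g&\text{on }(0,T)\times\Gi,\\
u=0&\text{on }(0,T)\times(\Gamma\setminus\Gi),\\
u(0)=u_0&\text{in }\Omega,
\end{array}\right.
\end{equation}
where $\B u:=\eta\cdot\nabla u+\lambda u$. We keep their assumptions. All functions are real. The matrix $a\in L^\infty(\Omega)^{2\times2}$ need not be symmetric, and $a\xi\cdot\xi\geq\alpha_0|\xi|^2$ with $\alpha_0>0$. Moreover $\eta\in L^{\zeta}(\Omega)^2$, $\lambda\in L^r(\Omega)$ and $\beta\in L^r_\mu(\Gi)$ for some $\zeta>2$ and $r>1$. The energy space and the form are
\begin{gather*}
\V:=\{w\in H^1(\Omega)\mid w|_{\Gamma\setminus\Gi}=0\},\\
\E(w,\varphi):=\int_\Omega\big(a\nabla w\cdot\nabla\varphi+(\B w)\varphi\big)\,dx+\int_{\Gi}\beta w\varphi\,d\mu .
\end{gather*}
Write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$. As in \cite{SV}, a \textbf{weak solution} of \eqref{P} is a function $u\in C([0,T];L^2(\Omega))\cap L^2(0,T;\V)$ such that
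\begin{equation}\label{weak}
\int_0^T\big[-(u,\psi_t)+\E(u,\psi)\big]\,dt
=(u_0,\psi(0))+\int_0^T\Big[(f,\psi)+\int_{\Gi}g\psi\,d\mu\Big]\,dt
\end{equation}
for all $\psi\in H^1(0,T;\V)$ with $\psi(T)=0$.

The analysis in \cite{SV} adapts the work of Nittka \cite{Ni14} on Lipschitz domains. It uses local Sobolev and trace inequalities on $\Omega$, elliptic De Giorgi iterations, an oscillation lemma, Gaussian estimates, integrated semigroups, and a parabolic De Giorgi iteration. Lancia and V\'elez-Santiago \cite{LV} use related iterations to bound solutions on other irregular domains. For Dirichlet and mixed Dirichlet--Neumann conditions, continuity up to the boundary is known under various hypotheses from the De Giorgi--Nash--Moser theory; see \cite{AE,DER,Ha,LSU}. None of these regularity results is used below.

\subsection{Main results}

Our starting point is that the Dirichlet condition in \eqref{P} acts on three sides of \emph{every} hexagon. This forces $\V=H^1_0(\Omega)$, so the integrals over $\Gi$ in \eqref{weak} vanish (Lemma \ref{space}). We are not aware of an earlier statement of this fact. After it, the proof has three stages. The first is an elliptic estimate with a free length scale $R$. Put $C_0(\Omega):=\{w\in C(\Ob)\mid w|_\Gamma=0\}$.

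\begin{theorem}\label{elliptic}
Let $h\in L^{p_0}(\Omega)$ and $F\in L^{p_1}(\Omega)^2$, where $1<p_0<\infty$ and $2<p_1<\infty$. Suppose that $w\in\V$ satisfies
\begin{equation}\label{ell-eq}
\E(w,\varphi)=\int_\Omega(h\varphi+F\cdot\nabla\varphi)\,dx\qquad\text{for all }\varphi\in\V .
\end{equation}
Then $w\in C_0(\Omega)$, and for every $R\in(0,1]$,
\begin{equation}\label{ell-est}
\|w\|_\infty\leq C\big(R^{-1}\|w\|_2+\|\nabla w\|_2+R^{2-2/p_0}\|h\|_{p_0}+\|F\|_{p_1}\big),
\end{equation}
where $C$ does not depend on $w$, $h$, $F$ or $R$.
\end{theorem}

Let $\{S(t)\}_{t\geq0}$ be the semigroup on $L^2(\Omega)$ associated with $\E$. Taking $R$ of order $\sqrt t$ leads to the second stage.

\begin{theorem}\label{semigroup}
Let $\lambda\geq0$, $T>0$ and $2\leq p<\infty$. For $0<t\leq T$, the operator $S(t)$ maps $L^2(\Omega)$ into $C_0(\Omega)$, and
\begin{equation}\label{sg-est}
\|S(t)h\|_\infty\leq\|h\|_\infty,\qquad\|S(t)h\|_\infty\leq Ct^{-1/p}\|h\|_p .
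\end{equation}
Moreover, $\|S(t)v-v\|_\infty\to0$ as $t\to0^+$ for every $v\in C_0(\Omega)$.
\end{theorem}

Duhamel's formula then gives the main theorem of \cite{SV}, in the following form.

\begin{theorem}\label{main}
Let $\tau\in[1/2,\tau^{\ast}]$, $T>0$, $u_0\in L^2(\Omega)$, $f\in L^2(0,T;L^2(\Omega))$ and $g\in L^2(0,T;L^2_\mu(\Gi))$.
\begin{enumerate}
\item[(a)] Problem \eqref{P} has exactly one weak solution $u$. It does not depend on $\beta$ or $g$.
\end{enumerate}
Assume in addition that $\lambda\geq0$, $u_0\in C(\Ob)$ and $f\in L^{\kappa}(0,T;L^p(\Omega))$, where $\kappa,p\in[2,\infty)$ and $1/\kappa+1/p<1$.
\begin{enumerate}
\item[(b)] We have $u(t)\in C(\Ob)$ for every $t\in[0,T]$, the function $u$ is continuous at every point of $[0,T]\times\Ob$ outside $\{0\}\times\Gamma$, and
\begin{equation}\label{main-est}
\sup_{0\leq t\leq T}\|u(t)\|_{C(\Ob)}\leq\|u_0\|_{C(\Ob)}+C\|f\|_{L^{\kappa}(0,T;L^p(\Omega))},
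\end{equation}
with $C$ independent of the data.
\item[(c)] We have $u\in C([0,T];C(\Ob))$ if and only if $u_0=0$ on $\Gamma\setminus\Gi$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} differs from \cite[Theorem 3]{SV} in two ways.
\begin{enumerate}
\item[(i)] There, $u\in C([0,T];C(\Ob))$ is asserted for every $u_0\in C(\Ob)$. This is false for $u_0\equiv1$. Indeed, such a solution would vanish on the base of the tree for almost every $t$, and hence for $t=0$. Part (c) gives the exact condition, and part (b) shows that nothing else is lost when it fails.
\item[(ii)] In all other respects Theorem \ref{main} is at least as strong. Both alternatives of the coercivity hypothesis in \cite{SV} imply $\lambda\geq0$. The higher integrability of $g$ assumed there is not needed, and \eqref{main-est} implies the estimate stated there, which has an additional norm of $g$ on the right.
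\end{enumerate}
\end{remark}

The tools we use are classical. Continuity through decay of the Dirichlet integral in the plane is due to Morrey \cite{Mo}, hole filling to Widman \cite{Wi}, and the comparison of mean values on nested discs follows Campanato \cite{Ca}. Deriving semigroup bounds from elliptic energy decay is in the spirit of Auscher \cite{Au}; see also \cite{DER}. The density argument in Step 3 of the proof of Theorem \ref{semigroup} is adapted from \cite{SV}, where the idea is credited to \cite{Ni10}.

\subsection{Organization of the paper}

Section \ref{sec2} lists the textbook facts that we use. Section \ref{sec3} describes $\Omega$ and proves the two lemmas through which its geometry enters. Theorem \ref{elliptic} is proved in Section \ref{sec4}, and Theorems \ref{semigroup} and \ref{main} in Section \ref{sec5}.

\section{Basic preliminaries}\label{sec2}

\subsection{Function spaces}

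We write $\|\cdot\|_{p,D}$ for the norm of $L^p(D)$, omit $D$ when $D=\Omega$, and denote the conjugate exponent by $p'$. The space $H^1_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^1(\Omega)$. Its elements are always extended by zero, and so belong to $H^1(\R^2)$. Constants $C$ depend only on $\Omega$, $T$, the coefficients and the exponents.

We use the Sobolev and Poincar\'e inequalities in their scaled forms. If $\varphi\in H^1(\R^2)$ vanishes outside a disc of radius $\rho$, then
\begin{equation}\label{sob}
\|\varphi\|_{\ell,\R^2}\leq C_\ell\,\rho^{2/\ell}\|\nabla\varphi\|_{2,\R^2},\qquad1\leq\ell<\infty .
\end{equation}
If $D$ is a disc $B(x,\rho)$ or an annulus $B(x,2\rho)\setminus\overline{B(x,\rho)}$, and $\langle w\rangle_D$ is the mean of $w\in H^1(D)$, then
\begin{equation}\label{poin}
\|w-\langle w\rangle_D\|_{2,D}\leq C\rho\,\|\nabla w\|_{2,D}.
\end{equation}

\subsection{Known analytical results}

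The only result on evolution equations that we need is the Hilbert space theory of forms.

\begin{lemma}[see {\cite[Chapters XVII and XVIII]{DL}, \cite[Section 3.1]{ABHN}}]\label{forms}
Let $V$ and $H$ be separable Hilbert spaces, with $V$ densely and continuously embedded in $H$. Let $\E$ be a bounded bilinear form on $V$ such that $\E(v,v)+\omega\|v\|_H^2\geq c\|v\|_V^2$ for some $c>0$ and $\omega\geq0$. For $w\in V$ and $h\in H$, write $w\in D(A)$ and $Aw=h$ if $\E(w,\cdot)=(h,\cdot)_H$ on $V$.
\begin{enumerate}
\item[(a)] The map $A+\omega:D(A)\to H$ is bijective, and $-A$ generates an analytic $C_0$-semigroup $S$ on $H$. In particular, for $h\in H$ and $t>0$ one has $S(t)h\in D(A)$ and $\frac{d}{dt}S(t)h=-AS(t)h$, and
\[
\|S(t)h\|_H+t\|AS(t)h\|_H\leq C\|h\|_H\qquad(0<t\leq T).
\]
\item[(b)] For $u_0\in H$ and $f\in L^2(0,T;H)$, there is a unique $u$ in the space $L^2(0,T;V)\cap H^1(0,T;V^{\ast})\subseteq C([0,T];H)$ with $u(0)=u_0$ and $u'+\E(u,\cdot)=f$ in $V^{\ast}$. It is given by
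\begin{equation}\label{duhamel}
u(t)=S(t)u_0+\int_0^tS(s)f(t-s)\,ds .
\end{equation}
\end{enumerate}
\end{lemma}

\section{Ramified domain: construction \& properties}\label{sec3}

\subsection{Basic construction}

Let $Y$ be the open hexagon with vertices
\[
(\pm1,0),\qquad(\pm1,1),\qquad\big(\pm(1-\sqrt2\,\tau),\,1+\sqrt2\,\tau\big).
\]
Its boundary consists of the \emph{base} $\Gamma^0:=[-1,1]\times\{0\}$, two \emph{slanted sides} of length $2\tau$, and three other sides, which we call \emph{walls}. Let $G_1$ and $G_2$ be the similitudes of ratio $\tau$ and angles $\pi/4$ and $-\pi/4$ that map $\Gamma^0$ onto the left and right slanted sides. For $\sigma\in\{1,2\}^n$, $n\geq0$, put $G_\sigma:=G_{\sigma(1)}\circ\dots\circ G_{\sigma(n)}$, and call $Y_\sigma:=G_\sigma(Y)$ a \emph{cell of generation $n$}. Then $\Omega$ is the interior of the union of all closed cells, and $\Omega^{(n)}$ is the interior of the union of those of generation at most $n$. The set $\Gi$ is the attractor of $\{G_1,G_2\}$.

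We recall the description of these sets for $\tau\leq\tau^{\ast}$ from \cite{AT07,AT08}. The cells do not overlap, and each is attached to its parent along its own base. Thus the sets $\Omega^{(n)}$ are simply connected Lipschitz polygons, and they increase to $\Omega$. The set $\Gamma\setminus\Gi$ consists of $\Gamma^0$ and the walls of all the cells. Every point of $\Gi$ is the limit of a sequence of shrinking cells, so
\begin{equation}\label{dense}
\Gamma\setminus\Gi\ \text{ is dense in }\Gamma .
\end{equation}
The trace on $\Gi$, which gives meaning to \eqref{weak}, is the bounded operator from $H^1(\Omega)$ to $L^2_\mu(\Gi)$ defined by
\[
w|_{\Gi}:=\lim_{n\to\infty}\sum_{\sigma\in\{1,2\}^n}\langle w\rangle_{G_\sigma(\Gamma^0)}\,\mathbf 1_{G_\sigma(\Gi)}
\]
(see \cite{AT07}, or \cite[Section 3.1]{AD}). It plainly vanishes on $C_c^\infty(\Omega)$.

\subsection{The energy space and an inequality on annuli}

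The next proof is the familiar cut-off argument that goes with a Hardy inequality.

\begin{lemma}\label{space}
We have $\V=H^1_0(\Omega)$. In particular, $w|_{\Gi}=0$ for every $w\in\V$.
\end{lemma}

\begin{proof}
The inclusion $H^1_0(\Omega)\subseteq\V$ is clear. Let $w\in\V$. Each function $w\circ G_\sigma\in H^1(Y)$ vanishes on the walls of $Y$. Poincar\'e's inequality on this fixed hexagon and scaling give
\begin{equation}\label{hardy}
\|w\|_{2,Y_\sigma}\leq C\tau^n\|\nabla w\|_{2,Y_\sigma},\qquad\sigma\in\{1,2\}^n .
\end{equation}
The function $\chi(x):=(1-x_2)^+$ equals $1$ on the base of $Y$ and $0$ on its slanted sides. Let $\chi_n$ be $1$ on the cells of generation less than $n$, $\chi\circ G_\sigma^{-1}$ on each cell $Y_\sigma$ of generation $n$, and $0$ on the later cells. Then $\chi_n$ is locally Lipschitz in $\Omega$, with $0\leq\chi_n\leq1$ and $|\nabla\chi_n|\leq\tau^{-n}$.

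The product $\chi_nw$ vanishes outside the polygon $\Omega^{(n)}$ and has zero trace on each of its sides. Hence $\chi_nw\in H^1_0(\Omega^{(n)})\subseteq H^1_0(\Omega)$. Since $\nabla\chi_n$ is supported in the cells of generation $n$, \eqref{hardy} gives
\[
\|w-\chi_nw\|_{H^1(\Omega)}\leq C\big(\|w\|_{2,\Omega\setminus\Omega^{(n-1)}}+\|\nabla w\|_{2,\Omega\setminus\Omega^{(n-1)}}\big)\longrightarrow0 .
\]
Thus $w\in H^1_0(\Omega)$. The last assertion follows from the continuity of the trace.
\end{proof}

\begin{lemma}\label{annulus}
Let $x\in\R^2$, $\delta>0$ and $N:=B(x,2\delta)\setminus\overline{B(x,\delta)}$. If $B(x,\delta)\not\subseteq\Omega$, then
\[
\|w\|_{2,N}\leq4\pi\delta\,\|\nabla w\|_{2,N}\qquad\text{for all }w\in H^1_0(\Omega).
\]
\end{lemma}

\begin{proof}
By density we may take $w\in C_c^\infty(\Omega)$. A circle contained in $\Omega$ lies in some $\Omega^{(n)}$, and then so does the disc that it bounds. Therefore each circle $\Sigma=\partial B(x,\rho)$ with $\delta<\rho<2\delta$ contains a point outside $\Omega$, at which $w=0$. It follows that $|w|\leq\int_\Sigma|\nabla w|$ on $\Sigma$, and so $\int_\Sigma w^2\leq(2\pi\rho)^2\int_\Sigma|\nabla w|^2$. Now integrate in $\rho$.
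\end{proof}

\section{The elliptic problem}\label{sec4}

\subsection{The bilinear form}

By Lemma \ref{space}, we may drop all integrals over $\Gi$. Fix $m\in(1,2)$ with $m<r$ and $1/m\geq1/2+1/\zeta$. H\"older's inequality and \eqref{sob} give
\begin{equation}\label{lower}
\|\B w\|_m\leq C\|\nabla w\|_2,\qquad w\in H^1_0(\Omega),
\end{equation}
so $\E$ is bounded on $H^1_0(\Omega)$. Since $2<m'<2m'$, we have $\|w\|_{m'}\leq\varepsilon\|w\|_{2m'}+C_\varepsilon\|w\|_2$ for every $\varepsilon>0$. Together with \eqref{sob}, \eqref{lower} and Young's inequality, this yields an $\omega\geq0$ such that
\begin{equation}\label{garding}
\E(w,w)+\omega\|w\|_2^2\geq\frac{\alpha_0}{2}\|\nabla w\|_2^2,\qquad w\in H^1_0(\Omega).
\end{equation}
Thus Lemma \ref{forms} applies with $V=H^1_0(\Omega)$ and $H=L^2(\Omega)$.

\subsection{Proof of Theorem \ref{elliptic}}

Put
\[
K:=\|\nabla w\|_2+R^{2-2/p_0}\|h\|_{p_0}+\|F\|_{p_1},\qquad
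\gamma:=\min\Big\{2-\frac2m,\ 2-\frac2{p_0},\ 1-\frac2{p_1}\Big\}>0 .
\]
Suppose that $\varphi\in H^1_0(\Omega)$ vanishes outside a disc of radius $\rho\leq R$. Move $\B w$ to the right side of \eqref{ell-eq}, and apply H\"older's inequality, \eqref{sob} and \eqref{lower}. As $R\leq1$, we obtain
\begin{equation}\label{rhs}
\begin{split}
\Big|\int_\Omega a\nabla w\cdot\nabla\varphi\,dx\Big|
&\leq C\big(\rho^{2-2/m}\|\nabla w\|_2+\rho^{2-2/p_0}\|h\|_{p_0}+\rho^{1-2/p_1}\|F\|_{p_1}\big)\|\nabla\varphi\|_2\\
&\leq CK(\rho/R)^\gamma\|\nabla\varphi\|_2 .
\end{split}
\end{equation}

\noindent$\bullet$ \emph{Step 1: decay of the energy.} Fix $x\in\R^2$, and write $B_\rho:=B(x,\rho)$ and $e(\rho):=\int_{B_\rho}|\nabla w|^2$. Given $\rho\leq R$, we choose an annulus $N:=B_{2\delta}\setminus\overline{B_\delta}$ and a constant $c$ as follows:
\[
\delta:=\rho/4,\ \ c:=\langle w\rangle_N\quad\text{if }B_{\rho/2}\subseteq\Omega;\qquad\quad
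\delta:=\rho/2,\ \ c:=0\quad\text{otherwise}.
\]
By \eqref{poin} in the first case and Lemma \ref{annulus} in the second, $\|w-c\|_{2,N}\leq C\delta\|\nabla w\|_{2,N}$.

Take $\chi\in C_c^\infty(B_{2\delta})$ with $0\leq\chi\leq1$, $\chi=1$ on $B_\delta$ and $|\nabla\chi|\leq2/\delta$. The function $\varphi:=\chi(w-c)$ lies in $H^1_0(\Omega)$, because either $B_{2\delta}\subseteq\Omega$ or $c=0$. It satisfies $\nabla\varphi=\nabla w$ on $B_\delta$ and $\|\nabla\varphi\|_{2,N}\leq C\|\nabla w\|_{2,N}$. In particular, $\|\nabla\varphi\|_2\leq CK$. Ellipticity and \eqref{rhs} give
\[
\alpha_0e(\delta)\leq\int_\Omega a\nabla w\cdot\nabla\varphi\,dx-\int_{N\cap\Omega}a\nabla w\cdot\nabla\varphi\,dx
\leq C_1\big(K^2(\rho/R)^\gamma+e(2\delta)-e(\delta)\big).
\]
Add $C_1e(\delta)$ to both sides and divide by $\alpha_0+C_1$. Since $\rho/4\leq\delta$ and $2\delta\leq\rho$, we get
\[
e(\rho/4)\leq\theta\,e(\rho)+K^2(\rho/R)^\gamma,\qquad
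\theta:=\max\Big\{\frac{C_1}{\alpha_0+C_1},\,4^{-\gamma}\Big\}<1 .
\]
Put $\rho_k:=4^{-k}R$. Then $e(\rho_0)\leq K^2$ and $e(\rho_{k+1})\leq\theta e(\rho_k)+\theta^kK^2$. By induction,
\begin{equation}\label{decay}
\int_{B(x,\rho_k)}|\nabla w|^2\leq(k+1)\,\theta^{k-1}K^2\qquad\text{for all }x\in\R^2,\ k\geq0 .
\end{equation}

\noindent$\bullet$ \emph{Step 2: uniform convergence of the means.} The functions $w_k(x):=\langle w\rangle_{B(x,\rho_k)}$ are continuous on $\R^2$, and $|w_0|\leq R^{-1}\|w\|_2$. By the Cauchy--Schwarz inequality, \eqref{poin} and \eqref{decay},
\[
|w_{k+1}(x)-w_k(x)|\leq\rho_{k+1}^{-1}\|w-w_k(x)\|_{2,B(x,\rho_k)}\leq CK\sqrt{(k+1)\theta^{k-1}} .
\]
The right side is summable in $k$, so $w_k$ converges uniformly. By Lebesgue's differentiation theorem the limit equals $w$ almost everywhere. Hence $w$ is continuous on $\R^2$ and satisfies \eqref{ell-est}.

Finally, let $x\in\Gamma$. By Lemma \ref{annulus}, the mean of $w^2$ over $B_{2\delta}\setminus\overline{B_\delta}$ is at most $Ce(2\delta)$, which tends to $0$ with $\delta$. Thus $w(x)=0$. \hfill$\square$

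\section{The diffusion equation}\label{sec5}

\subsection{Proof of Theorem \ref{semigroup}}

We proceed in three steps.

\smallskip
\noindent$\bullet$ \emph{Step 1: smoothing.} Let $h\in L^2(\Omega)$, $0<t\leq T$ and $w:=S(t)h$. Lemma \ref{forms}(a) and \eqref{garding} give
\[
\|w\|_2\leq C\|h\|_2,\qquad\|Aw\|_2\leq Ct^{-1}\|h\|_2,\qquad\|\nabla w\|_2\leq Ct^{-1/2}\|h\|_2 .
\]
Apply Theorem \ref{elliptic} with right side $Aw$, and with $p_0=2$, $F=0$ and $R=\sqrt{t/T}$. It shows that
\begin{equation}\label{smooth}
S(t)h\in C_0(\Omega),\qquad\|S(t)h\|_\infty\leq Ct^{-1/2}\|h\|_2 .
\end{equation}

\noindent$\bullet$ \emph{Step 2: the maximum principle.} Let $M:=\|h\|_\infty<\infty$, $u(t):=S(t)h$ and $z(t):=(u(t)-M)^+$. For $t>0$ we have $z(t)\in H^1_0(\Omega)$. By \eqref{garding} and $\lambda\geq0$,
\[
\frac12\frac{d}{dt}\|z\|_2^2=-\E(u,z)=-\E(z,z)-M\int_\Omega\lambda z\,dx\leq\omega\|z\|_2^2 .
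\]
Since $\|z(t)\|_2\to0$ as $t\to0^+$, Gronwall's lemma gives $z=0$. The same applies to $-h$, which proves the first inequality in \eqref{sg-est}. The second follows from the first and \eqref{smooth} by the Riesz--Thorin theorem.

\smallskip
\noindent$\bullet$ \emph{Step 3: strong continuity.} By Theorem \ref{elliptic}, $D(A)\subseteq C_0(\Omega)$. For $v\in D(A)$, \eqref{smooth} gives
\[
\|S(t)v-v\|_\infty\leq\int_0^t\|S(s)Av\|_\infty\,ds\leq C\sqrt t\,\|Av\|_2\longrightarrow0 .
\]
The operators $S(t)$ are contractions on $C_0(\Omega)$, and $C_c^\infty(\Omega)$ is dense in that space. So it remains to approximate a given $v\in C_c^\infty(\Omega)$ uniformly by elements of $D(A)$.

Put $h:=\B v+\omega v\in L^m(\Omega)$ and $F:=a\nabla v\in L^4(\Omega)^2$. Choose smooth $h_n$ and $F_n$, compactly supported in $\Omega$, with $h_n\to h$ in $L^m$ and $F_n\to F$ in $L^4$. Let $v_n:=(A+\omega)^{-1}(h_n-\dv F_n)\in D(A)$. The difference $d_n:=v_n-v$ satisfies
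\[
\E(d_n,\varphi)=\int_\Omega\big((h_n-h-\omega d_n)\varphi+(F_n-F)\cdot\nabla\varphi\big)\,dx,\qquad\varphi\in H^1_0(\Omega).
\]
Taking $\varphi=d_n$ and using \eqref{garding} and \eqref{sob}, we see that $d_n\to0$ in $H^1_0(\Omega)$. Theorem \ref{elliptic}, with $p_0=m$, $p_1=4$ and $R=1$, now gives $\|d_n\|_\infty\to0$. \hfill$\square$

\subsection{Proof of Theorem \ref{main}}

(a) By Lemma \ref{space}, the terms containing $\beta$ and $g$ in \eqref{weak} are zero. The function given by Lemma \ref{forms}(b) therefore satisfies \eqref{weak}, by integration by parts in time. Conversely, let $u$ be a weak solution. Testing \eqref{weak} with products of a smooth function of $t$ and an element of $V=H^1_0(\Omega)$ shows that $u'=f-\E(u,\cdot)\in L^2(0,T;V^{\ast})$ and $u(0)=u_0$. Hence the weak solution is unique and is given by \eqref{duhamel}.

\smallskip
(b) Extend $f$ by zero outside $(0,T)$, so that
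\[
u(t)=S(t)u_0+v(t),\qquad v(t):=\int_0^TS(s)f(t-s)\,ds .
\]
For $s>\varepsilon>0$ we have $S(s)=S(\varepsilon)S(s-\varepsilon)$, and $S(\varepsilon):L^2(\Omega)\to C_0(\Omega)$ is bounded. Hence $S(\cdot)u_0\in C((0,T];C_0(\Omega))$, and the integrand above is measurable with values in $C_0(\Omega)$.

The condition $1/\kappa+1/p<1$ says exactly that $s^{-1/p}\in L^{\kappa'}(0,T)$. By \eqref{sg-est} and H\"older's inequality, the integral converges in $C_0(\Omega)$, and
\begin{gather*}
\|v(t)\|_\infty\leq C\|f\|_{L^\kappa(0,T;L^p(\Omega))},\\
\|v(t_1)-v(t_2)\|_\infty\leq C\|f(t_1-\cdot)-f(t_2-\cdot)\|_{L^\kappa(\R;L^p(\Omega))}.
\end{gather*}
The first bound and \eqref{sg-est} give \eqref{main-est}. Translations are continuous in $L^\kappa(\R;L^p(\Omega))$, so the second gives $v\in C([0,T];C_0(\Omega))$. Also $v(0)=0$.

It remains to check the continuity of $S(\cdot)u_0$ at $(0,x_0)$ for $x_0\in\Omega$. Let $M:=\|u_0\|_\infty$, and take $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$ and $\chi=1$ near $x_0$. The functions $M\chi\pm(1-\chi)u_0$ are bounded by $M$ in absolute value, so \eqref{sg-est} gives
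\[
|S(t)u_0-S(t)(\chi u_0)|\leq M\big(1-S(t)\chi\big).
\]
By Theorem \ref{semigroup}, $S(t)\chi\to\chi$ and $S(t)(\chi u_0)\to\chi u_0$ uniformly as $t\to0^+$. Hence $S(t)u_0\to u_0$ uniformly near $x_0$.

\smallskip
(c) If $u_0=0$ on $\Gamma\setminus\Gi$, then $u_0\in C_0(\Omega)$ by \eqref{dense}. Theorem \ref{semigroup} gives $S(t)u_0\to u_0$ uniformly, and so $u\in C([0,T];C(\Ob))$. Conversely, $u(t)$ vanishes on $\Gamma$ for every $t>0$. If $u\in C([0,T];C(\Ob))$, then $u_0=u(0)$ vanishes there as well. \hfill$\square$

\begin{remark}
Once the energy space is known to be $H^1_0(\Omega)$, the estimates use the geometry only through Lemma \ref{annulus}. They therefore hold for the Dirichlet problem on every bounded simply connected plane domain. A Robin condition that acts on $\Gi$ needs a different condition on the walls, such as the Neumann condition used in \cite{AD}. That problem differs from the one in \cite{SV}, and we make no claim about it.
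\end{remark}

\end{document}
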